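# Sums of Three Random Vectors in Hilbert Space: The Sharp Constant in Katona's Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katona's problem asks for the largest constant $c$ such that $\mathbb P(\|X+Y+Z\|\ge r)\ge c\,\mathbb P(\|X\|\ge r)^3$ for all independent, identically distributed vectors in Hilbert space. The known dimension-free bounds come from Turán's tetrahedron problem. They give about $0.442$, and that route cannot give more than $4/9$. We prove that $c=1/2$. Equivalently, among $n$ vectors of length at least one, at most $\left(\frac12+o(1)\right)\binom n3$ triples have a sum of length less than one, and this is best possible. The proof combines the optimality conditions of an extremal distribution with Heron's formula, and it requires no computer calculation.

## 1 Introduction

The use of extremal graph theory to prove distribution-free probability inequalities goes back to Katona (1977). He showed that independent, identically distributed (iid) Euclidean vectors satisfy

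$$\mathbb P(\|X+Y\|\ge r)\ \ge\ \tfrac12\,\mathbb P(\|X\|\ge r)^2 .$$

The reason is that among any three vectors of length at least one, some two have a sum of length at least one. The pairs with a small sum therefore form a triangle-free graph, and Mantel's theorem applies.

For three summands the same reasoning leads to a much harder question (Katona, 1981). The triples with a small sum form a 3-uniform hypergraph with no tetrahedron, and the maximum density of such a hypergraph is the subject of Turán's unsolved conjecture. Moreover, the constant supplied by that conjecture need not be the right one, because not every hypergraph arises from vectors.

In this paper, we determine the best constant that is valid in all dimensions. It is $1/2$.

Our argument rests on three observations. First, if the probability of a small sum could exceed $1/2$, some finitely supported counterexample would be locally optimal, and so would satisfy first- and second-order conditions. Second, for unit vectors, the sum of a triple is small exactly when the triangle it spans has large area relative to its sides. The second-order condition turns this into a contradiction. Third, for longer vectors the area argument has an error term, but the error can be harmful only at a point of mass greater than $1/6$. There is at most one such point, and it forces enough additional area elsewhere to cover the error.

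Section 2 reviews earlier work. Section 3 states our results and develops the argument, and Section 4 discusses what remains open. Proofs are collected in the Appendix.

## 2 Prior Work on Sums of Vectors

### 2.1 Short and Long Triples

Throughout, vectors lie in a real separable Hilbert space, and $X,Y,Z$ are iid.

**Definition 1.** A triple $(x,y,z)$ of vectors of norm at least one, not necessarily distinct, is *short* if $\|x+y+z\|<1$. Otherwise it is *long*.

Let $c_d$ be the infimum of $\mathbb P((X,Y,Z)\text{ is long})$ over all distributions on $\{x\in\mathbb R^d:\|x\|\ge1\}$. Let $c_\infty$ be the same infimum in infinite dimension.

The link with Turán's problem is the following known fact (see Katona, 1977, and Swanepoel, 2016).

**Remark 1.** Among any four vectors of norm at least one, some three form a long triple. Indeed, if $s=x_1+\dots+x_4$, then $\sum_i\|s-x_i\|^2=2\|s\|^2+\sum_i\|x_i\|^2\ge4$.

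### 2.2 Earlier Bounds

Remark 1 gives $c_\infty\ge1-\pi(K_4^3)$, where $\pi(K_4^3)$ is the Turán density of the tetrahedron. Turán conjectured that $\pi(K_4^3)=5/9$, and his construction shows that $\pi(K_4^3)\ge5/9$.

Upper bounds come from the flag algebras of Razborov (2007). Jeong et al. (2026) prove $\pi(K_4^3)\le0.557789$, and James, Lidický and Mubayi (2026) report a computed bound of $0.55733$. To our knowledge, these give the best previous dimension-free bounds on $c_\infty$.

| Source | Conclusion |
|---|---|
| Remark 1 and Jeong et al. (2026) | $c_\infty\ge0.44221$ |
| Remark 1 and the computed bound $0.55733$ | $c_\infty\ge0.44267$ |
| Remark 1 and Turán's conjecture, if true | $c_\infty\ge4/9$ |
| This paper | $c_\infty=1/2$ |

The closest earlier work is Katona (1981), which studies the three-vector problem and obtains the constant $5/9$ in the plane. Sidorenko (1983) develops a general correspondence between inequalities of this kind and hypergraph problems.[^1] Related two-vector inequalities appear in Alon and Yuster (1995) and Li and Madiman (2019). For linear inequalities between iid real variables, Bellec and Fritz (2026) give constructions with widely separated scales, and Zaytsev and Bellec (2026) prove matching bounds by flag algebras.

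[^1]: We describe these two papers without having been able to consult their full texts. No result from either is used below. For the same reason, we make no priority claim for the construction in Proposition 2. Our main contribution is Proposition 1.

Several of our tools are standard. The passage to an extremal distribution is the Lagrangian method of Motzkin and Straus (1965) and Frankl and Rödl (1984). Our counting arguments on four points are in the spirit of de Caen (1983). The only result we use without proof is the weighted form of Mantel's theorem: if the vertices of a triangle-free graph carry total mass at most one, its ordered edges carry product mass at most $1/2$ (Motzkin and Straus, 1965).

## 3 Theoretical Analysis of Short Triples

### 3.1 The Sharp Constant

**Proposition 1.** *If $\|X\|\ge1$ almost surely, then $\mathbb P(\|X+Y+Z\|<1)\le\frac12$.*

**Proposition 2.** *For every $n\ge3$, there are $n$ unit vectors in $\mathbb R^n$ such that at least half of their $\binom n3$ triples are short.*

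The vectors in Proposition 2 lie alternately near the two poles of the sphere, at rapidly increasing distances from the poles. Two vectors near opposite poles almost cancel. Every later vector points slightly against what remains of their sum, and so completes a short triple.

Together, the two propositions answer Katona's question in each of its forms.

**Proposition 3.**

1. *For all iid $X,Y,Z$ and all $r>0$,*
$$\mathbb P(\|X+Y+Z\|\ge r)\ \ge\ \tfrac12\,\mathbb P(\|X\|\ge r)^3 .$$
2. *For $d\ge3$, we have $\frac12\le c_d\le\frac12+\frac3{2d}$. Hence $c_\infty=\frac12$, and the constant in part 1 cannot be increased.*
3. *The maximum number of short triples among $n$ vectors of norm at least one lies between $\frac12\binom n3$ and $n^3/12$.*

The rest of this section develops the proof of Proposition 1.

### 3.2 An Extremal Distribution

For vectors of norm at least one, define

$$\rho_x=\frac{\|x\|^2-1}{4}\ge0,\qquad \gamma_{xy}=\frac{1-\langle x,y\rangle}{2}.$$

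Then $\gamma_{xx}=-2\rho_x$ and $\frac14\|x-y\|^2=\gamma_{xy}+\rho_x+\rho_y$. Expanding $\|x+y+z\|^2$ shows that a triple is short exactly when

$$\gamma_{xy}+\gamma_{xz}+\gamma_{yz}>2+\rho_x+\rho_y+\rho_z. \tag{1}$$

For a distribution $\mu$ with finite support $V$ and masses $p_x$, write

$$t=\mathbb P((X,Y,Z)\text{ is short}),\qquad C(x,y)=\mathbb P((x,y,Z)\text{ is short}).$$

**Lemma 1.** *If Proposition 1 fails, there is a finitely supported $\mu$ with $t>\frac12$ and the following properties.*

1. *For every $x\in V$, $\mathbb P((x,Y,Z)\text{ is short})=t$.*
2. *For every map $F$ from $V$ to a Euclidean space, $\mathbb E[C(X,Y)\langle F(X),F(Y)\rangle]\le t\,\|\mathbb EF(X)\|^2$.*
3. *Short triples in $V$ have distinct entries. For distinct $x,y\in V$,*
$$2(\rho_x+\rho_y)<\gamma_{xy}<1-\rho_x-\rho_y .$$
4. *For distinct $x,y\in V$, we have $\rho_x<\frac14$, $p_x<\frac3{10}$ and $p_x+p_y<\frac13$.*

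Parts 1 and 2 are the first- and second-order conditions for a maximum. Part 3 is where the threshold $1/2$ first matters. Any two points complete a common pair to a short triple, so the support has diameter less than two.

From now on we fix such a $\mu$ and seek a contradiction.

### 3.3 Heron's Formula

For a triple $(x_1,x_2,x_3)$, write $\rho_i=\rho_{x_i}$ and $u_i=\gamma_{x_jx_k}$, where $\{i,j,k\}=\{1,2,3\}$. Define

$$H=2(u_1u_2+u_1u_3+u_2u_3)-u_1^2-u_2^2-u_3^2,\qquad \bar g=\mathbb E[\gamma_{XY}(1-\gamma_{XY})].$$

Expectations involving $H$ refer to the triple $(X,Y,Z)$.

**Lemma 2.** *We have $\bar g>0$ and $\mathbb EH\le3\bar g$. Moreover,*

$$\mathbb E[H;\ \text{short}]\ \ge\ 6t\bar g+3\sum_xp_x\rho_x\left(1+\frac{\rho_x}2\right).$$

Lemma 2 already settles the case of unit vectors. There, Heron's formula says that $H$ is the squared area of the triangle $x_1x_2x_3$, so $H\ge0$. It follows that $6t\bar g\le3\bar g$, which contradicts $t>\frac12$.

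### 3.4 Vectors of Unequal Length

In general $H$ can be negative on long triples, while Lemma 2 provides an extra gain on short ones. To compare the two effects, let $M_i=\max(u_j,u_k)$ and define

$$\Lambda=4u_1u_2u_3-4\sum_i\rho_iu_iM_i-16\rho_1\rho_2\rho_3 .$$

**Lemma 3.** *For any three distinct points of $V$,*

$$H\ \ge\ \Lambda-\sum_i\rho_i\left(\tfrac54-M_i\right)^2 .$$

*Label the points so that $u_1\le u_2\le u_3$, and put $\sigma_i=\rho_j+\rho_k$ and $v_i=u_i-\sigma_i$. Then*

$$\Lambda\ge4u_3(v_1v_2-\sigma_1\sigma_2)\ge0 .$$

We now assign the losses to individual points. Fix $x\in V$ and write

$$p=p_x,\qquad q=1-p,\qquad \rho=\rho_x,\qquad N=q^2-\tfrac12,\qquad \varepsilon_y=1-\gamma_{xy}.$$

All integrals below are over $V_x=V\setminus\{x\}$ with respect to $\mu$, without renormalization. By Lemma 1(3), $\rho+\rho_y<\varepsilon_y<1$ on $V_x$. With $b=\int\varepsilon_y$, the *net loss* at $x$ is

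$$\Delta_x=8p(q-b)+\tfrac32\min(b^2,N)+\tfrac3{16}N+\rho\left(4pq-\tfrac12\right)-1 .$$

Finally, let $G=\mathbb E[\Lambda;\ \text{long with distinct entries}]$, so that $G\ge0$.

**Lemma 4.** $G<3\sum_xp_x\rho_x\Delta_x$.

The leading term of $\Delta_x$ comes from triples in which $x$ is drawn twice. It is proportional to $p$, which suggests that only a heavy point can have a positive net loss.

### 3.5 Heavy Points

Call $y,z\in V_x$ *linked* if $(x,y,z)$ is short, and let $A(y,z)$ be the indicator of this relation. By Lemma 1, $\iint A=t$. By Remark 1, three pairwise linked points form a long triple, so they contribute to $G$. The next definition lets us measure this contribution.

**Definition 2.** A *cover* is a function $f:V_x\to[0,1]$ whose values sum to at least one on every short triple in $V_x$. Its *triangle weight* is

$$T(f)=\iiint f(y_3)\,A(y_1,y_2)A(y_1,y_3)A(y_2,y_3).$$

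**Lemma 5.** *Every cover satisfies $\int f\ge\frac13-p$. If $p>\frac16$, every cover satisfies*

$$\int f\ge\frac{3q}{16}\qquad\text{and}\qquad T(f)\ge\frac{(12p-1)^2}{200}.$$

Intuitively, when $x$ is heavy, most of the remaining pairs are linked, and a cover cannot avoid the resulting triangles. We apply the lemma to two covers built from $\varepsilon$. One bounds $\Delta_x$ from above, and the other bounds $G$ from below.

**Lemma 6.** *If $p_x\le\frac16$, then $\Delta_x<0$. If $p_x>\frac16$, then $3p_x\rho_x\Delta_x\le G$.*

By Lemma 1(4), at most one point has mass greater than $\frac16$. Lemma 6 therefore gives $3\sum_xp_x\rho_x\Delta_x\le G$. This contradicts Lemma 4 and proves Proposition 1.

## 4 Discussion

The sharp dimension-free constant for three vectors is $1/2$, the same constant that appears in Katona's inequality for two. In particular, the three-vector problem does not depend on Turán's conjecture. Hypergraphs of short triples have asymptotic density at most $1/2$, whereas tetrahedron-free hypergraphs can reach $5/9$.

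Two questions remain open. First, we do not determine $c_d$ for any fixed $d\ge3$. Proposition 3 locates it within $3/(2d)$ of $1/2$, and shows that the planar constant $5/9$ fails for all $d\ge28$. Second, our argument uses an identity specific to triangles, and we do not know the sharp constant for four or more summands.

## Appendix: Proofs

### A.1 Proof of Lemma 1

Suppose some distribution gives short triples probability $t_0>\frac12$. For the empirical distribution of $n$ independent draws, the expected probability of a short triple is at least $(1-3/n)t_0$. Hence some finitely supported distribution is also a counterexample. Among all distributions on its support, choose one that maximizes $t$ and, subject to this, has the smallest support. Call it $\mu$.

*Parts 1 and 2.* The probability $t$ is a symmetric cubic form in the masses, and $\mu$ is an interior maximum over distributions on $V$. The first-order condition says that $\mathbb P((x,Y,Z)\text{ is short})$ is constant on $V$, so it equals $t$.

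The second-order condition says that $\sum_{x,y}C(x,y)\nu_x\nu_y\le0$ whenever $\sum_x\nu_x=0$. For real-valued $F$, take $\nu_x=p_x(F(x)-\mathbb EF)$ and use $\mathbb EC(x,Y)=t$. This gives part 2 for real $F$, and summing over coordinates gives the general case.

*Part 3.* Let $x,x'\in V$. Since $t>\frac12$, part 1 yields a pair $(y,z)$ for which both $(x,y,z)$ and $(x',y,z)$ are short. Thus $\|x-x'\|<2$, that is, $\gamma_{xx'}<1-\rho_x-\rho_{x'}$. Substituting this bound twice into (1), every short triple satisfies

$$\gamma_{yz}>3\rho_x+2\rho_y+2\rho_z. \tag{2}$$

Since $\gamma_{yy}\le0$, short triples have distinct entries.

Suppose $C(y,z)=0$ for distinct $y,z$. Then $t$ is affine along transfers of mass between $y$ and $z$, and by part 1 it is constant. Transferring all the mass contradicts the minimality of the support. So every distinct pair lies in a short triple, and (2) gives the lower bound in part 3.

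*Part 4.* The pairs that complete $x$ to a short triple avoid $x$. Hence $\frac12<t\le(1-p_x)^2$, and $p_x<\frac3{10}$.

These pairs have mass greater than $\frac12$, so by Mantel's theorem they contain a triangle $y_1y_2y_3$. Applying (2) to its three sides gives

$$0\le\|y_1+y_2+y_3\|^2=9+4\sum_i\rho_{y_i}-4\sum_{i<j}\gamma_{y_iy_j}<9-36\rho_x .$$

Thus $\rho_x<\frac14$.

Finally, let $x\ne y$, $P=p_x+p_y$ and $c=C(x,y)$. Let $\lambda_x$ be the mass of ordered pairs in $V\setminus\{x,y\}$ that complete $x$ to a short triple, and define $\lambda_y$ likewise. Part 1 gives

$$t=2p_yc+\lambda_x=2p_xc+\lambda_y .$$

If $(x,y,z)$ and $(x,y,z')$ are short, then by Remark 1 at most one of $(x,z,z')$ and $(y,z,z')$ is short. Hence $\lambda_x+\lambda_y\le2(1-P)^2-c^2$, and

$$1<2t\le2Pc-c^2+2(1-P)^2\le P^2+2(1-P)^2=1+(1-P)(1-3P).$$

Therefore $P<\frac13$. ∎

### A.2 Proof of Lemma 2

For distinct $x,y$, put $\sigma=\rho_x+\rho_y$. Lemma 1(3) gives $\sigma<\frac13$ and $\sigma<\gamma_{xy}<1-\sigma$. Hence

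$$\gamma_{xy}(1-\gamma_{xy})>\sigma(1-\sigma)\ge\tfrac23\sigma .$$

On the diagonal, $\gamma_{xx}(1-\gamma_{xx})=-2\rho_x(1+2\rho_x)\ge-3\rho_x$. Since $p_x<\frac3{10}$,

$$\bar g>\sum_xp_x\rho_x\left(\tfrac43(1-p_x)-3p_x\right)\ge0 .$$

Let $m=\mathbb EX$ and $\Sigma=\mathbb E[X\otimes X]$. Because $\gamma_{xy}(1-\gamma_{xy})=\frac14(1-\langle x,y\rangle^2)$, we have $4\bar g=1-\|\Sigma\|_{\rm HS}^2$. So $\|\Sigma\|_{\rm HS}<1$, and $\mathbb E\langle X,m\rangle^2\le\|m\|^2$.

Using $\mathbb E\gamma_{xY}=\frac12(1-\langle x,m\rangle)$, we obtain

$$\mathbb EH=6\,\mathbb E[\gamma_{XY}\gamma_{XZ}]-3\,\mathbb E\gamma_{XY}^2=3\bar g-\tfrac32\left(\|m\|^2-\mathbb E\langle X,m\rangle^2\right)\le3\bar g .$$

Next, with $s=u_1+u_2+u_3$, we have the identity

$$H=2\sum_iu_i(1-u_i)+s(s-2).$$

On a short triple, (1) gives $s(s-2)\ge\sum_i(2\rho_i+\rho_i^2)$. By Lemma 1(1), the second term therefore contributes at least $3t\sum_xp_x(2\rho_x+\rho_x^2)$ to $\mathbb E[H;\text{short}]$.

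By Lemma 1(2) with $F(x)=x\otimes x$, the first term contributes

$$\tfrac32\,\mathbb E\left[C(X,Y)\left(1-\langle X,Y\rangle^2\right)\right]\ge\tfrac32\,t\left(1-\|\Sigma\|_{\rm HS}^2\right)=6t\bar g .$$

Adding the two contributions and using $t>\frac12$ completes the proof. ∎

### A.3 Proof of Lemma 3

The Gram matrix of the three points has diagonal entries $1+4\rho_i$ and off-diagonal entries $1-2u_i$. Its determinant is nonnegative. Expanding it and dividing by four gives

$$H\ge4u_1u_2u_3-4\sum_i\rho_iu_i(1-u_i)-4\sum_{i<j}\rho_i\rho_j-16\rho_1\rho_2\rho_3 .$$

By Lemma 1(3), $u_i\ge2\sigma_i$. Hence $4\sum_{i<j}\rho_i\rho_j=2\sum_i\rho_i\sigma_i\le\sum_i\rho_iu_i$, and

$$H\ge\Lambda-\sum_i\rho_i\cdot4u_i\left(\tfrac54-M_i-u_i\right)\ge\Lambda-\sum_i\rho_i\left(\tfrac54-M_i\right)^2 .$$

If $u_1\le u_2\le u_3$, then $\sum_i\rho_iu_iM_i=u_3(\rho_1u_1+\sigma_1u_2)$. Also $16\rho_1\rho_2\rho_3\le4\rho_3u_1u_3$, because $u_1\ge2\rho_2$ and $u_3\ge2\rho_1$. Therefore

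$$\Lambda\ge4u_3(u_1u_2-\sigma_2u_1-\sigma_1u_2)=4u_3(v_1v_2-\sigma_1\sigma_2).$$

This is nonnegative because $v_i\ge\sigma_i$. ∎

### A.4 Proof of Lemma 4

Since $t>\frac12$ and $\bar g>0$, Lemma 2 gives

$$\mathbb E[H;\ \text{long}]<-3\sum_xp_x\rho_x\left(1+\frac{\rho_x}2\right). \tag{3}$$

We bound the left side from below by treating three kinds of long triples.

First, on $(x,x,x)$ we have $H=3\gamma_{xx}^2\ge0$.

Second, on $(x,x,z)$ with $z\ne x$, we have $H=-8\rho_x(\gamma_{xz}+\rho_x/2)$. Counting the three orderings, the triples in which $x$ occurs exactly twice contribute

$$-3p\rho\cdot8p\left(q-b+\tfrac12\rho q\right).$$

Third, on a triple $(x,y,z)$ of distinct points we use Lemma 3. The coefficient of $-\rho_x$ there is

$$\left(\tfrac14+\min(\varepsilon_y,\varepsilon_z)\right)^2\le\tfrac32\min(\varepsilon_y,\varepsilon_z)^2+\tfrac3{16}\le\tfrac32\varepsilon_y\varepsilon_z+\tfrac3{16}.$$

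The pairs in $V_x^2$ for which $(x,y,z)$ is long have mass $q^2-t<N$. The integral of $\varepsilon_y\varepsilon_z$ over them is at most $\min(b^2,N)$. Thus long triples with distinct entries contribute at least

$$G-3\sum_xp\rho\left(\tfrac32\min(b^2,N)+\tfrac3{16}N\right),$$

where $p,\rho,b,N$ depend on $x$. Substituting the three bounds into (3) gives the lemma. ∎

### A.5 Proof of Lemma 5

Write $\bar f=1-f$, and define

$$\beta=\int f,\qquad a=\int\bar f=q-\beta,\qquad \zeta=\frac1{2t}\iint A(y,z)f(y)\in\left[0,\tfrac12\right],$$

$$k=\iint A(y,z)f(y)\bar f(z),\qquad w=\iint(1-A(y,z))\bar f(y)\bar f(z).$$

**Step 1: the mass of a cover.** Set $f(x)=0$. By Lemma 1(1),

$$\mathbb E[f(X)+f(Y)+f(Z);\ \text{short}]=3t\beta .$$

Short triples containing $x$ have probability $3pt$ and contribute $12pt\zeta$. The other short triples contribute at least $t(1-3p)$. Hence

$$\beta\ge\tfrac13-p+4p\zeta,\qquad\text{equivalently}\qquad a\le\tfrac23-4p\zeta. \tag{4}$$

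This proves the first claim.

**Step 2: four elementary inequalities.** From now on $\frac16<p<\frac3{10}$. Put

$$\kappa=\frac{12p-1}{30}\ge\frac1{30},\qquad Q(s)=\tfrac12-s-\left(\tfrac23-4ps\right)^2,\qquad \zeta_1=\frac14-\frac1{36p}.$$

We need the following inequalities.

(i) $4p\kappa\ge\frac23p-\frac1{10}$. The difference is $\frac85(p-\frac14)^2$.

(ii) $Q(\kappa)\ge\kappa$. By (i), $0<\frac23-4p\kappa\le\frac{23-20p}{30}$, so it suffices that $(23-20p)^2\le30(17-24p)$. By convexity we need only check $p=\frac16$ and $p=\frac3{10}$, where this reads $(59/3)^2\le390$ and $289\le294$.

(iii) $Q(\zeta_1)\ge\kappa$. Since $1/p\ge10-25p$,
$$Q(\zeta_1)\ge\tfrac14+\tfrac{10-25p}{36}-\left(\tfrac79-p\right)^2 .$$
The right side is concave in $p$. At the two endpoints it exceeds $0.038$ and $0.091$, while $\kappa$ equals $\frac1{30}$ and $\frac{13}{150}$.

(iv) $\frac12\left(\frac12-(\frac79-p)^2-\frac4{81}\right)\ge\kappa+\frac1{200}$. The left side is concave in $p$. At $p=\frac16$ the inequality reads $\frac{25}{648}\ge\frac{23}{600}$. At $p=\frac3{10}$ the left side exceeds $0.11$ and the right side is below $0.092$.

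**Step 3: a lower bound on $\zeta$.** Computing $\iint A(y,z)\bar f(z)$ in two ways gives

$$t(1-2\zeta)=a^2-w+k .$$

With (4) and $t>\frac12$, this yields

$$k-w\ge\tfrac12-\zeta-a^2\ge Q(\zeta). \tag{5}$$

Since $k\le2t\zeta$, the same identity gives $a^2\ge t(1-4\zeta)$. Hence $a^2\ge\frac12-2\zeta$, a bound that is trivial when $\zeta>\frac14$. The second inequality in (5) now shows that $Q(\zeta)\le\zeta$.

The function $Q(s)-s$ is concave, positive at $0$, and nonnegative at $\kappa$ by (ii). It is therefore positive on $[0,\kappa)$, so $\zeta\ge\kappa$. By (4) and (i),

$$\beta\ge\tfrac7{30}-\tfrac p3\ge\tfrac{3q}{16}.$$

**Step 4: the triangle weight.** We have

$$A(y_1,y_2)\ge\bar f(y_1)\bar f(y_2)-(1-A(y_1,y_2))\bar f(y_1)\bar f(y_2).$$

Substituting this into $T(f)$ and applying the Cauchy–Schwarz inequality gives

$$T(f)\ge\int f(y_3)\left(\int A(y_1,y_3)\bar f(y_1)\right)^2-\beta w\ \ge\ \frac{k^2}{\beta}-\beta w. \tag{6}$$

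This holds for any nonzero $f:V_x\to[0,1]$, whether or not it is a cover. Our goal is $T(f)\ge\frac92\kappa^2=(12p-1)^2/200$.

Suppose first that $\beta\le\frac29$. Then (4) gives $\zeta\le\zeta_1$. Since $\zeta\ge\kappa$ and $Q$ is concave, (ii) and (iii) give $Q(\zeta)\ge\kappa$. By (5), $k\ge\kappa+w$. Then (6) gives

$$T(f)\ge\tfrac92\kappa^2+\left(9\kappa-\tfrac29\right)w\ge\tfrac92\kappa^2 .$$

Suppose instead that $\beta>\frac29$. Scale $f$ down so that $\beta=\frac29$, which cannot increase $T(f)$, and recompute $a,k,w$. Now $a=\frac79-p$, and

$$t=\iint A\bar f\bar f+2k+\iint Aff\le a^2-w+2k+\beta^2 .$$

By (iv), $k\ge\kappa+\frac1{200}+\frac w2$. Using (6) and $\kappa\ge\frac1{30}$,

$$T(f)-\tfrac92\kappa^2\ge\tfrac3{2000}+\tfrac3{20}w+\tfrac98w^2-\tfrac29w=\tfrac98w^2-\tfrac{13}{180}w+\tfrac3{2000}.$$

The last quadratic has negative discriminant, so it is positive. ∎

### A.6 Proof of Lemma 6

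**Step 1: two covers.** Let $(y_1,y_2,y_3)$ be a short triple in $V_x$. Then

$$\sum_i\varepsilon_{y_i}=\frac{3+\langle x,y_1+y_2+y_3\rangle}2>\frac{3-\sqrt{1+4\rho}}2\ge1-\rho .$$

Recall that $\rho<\frac14$ and $\varepsilon_y>\rho$. It follows that

$$f_1(y)=\min\left(1,\frac{\varepsilon_y-\rho}{1-4\rho}\right)\qquad\text{and}\qquad f_2(y)=\min\left(1,\ 3\varepsilon_y(\varepsilon_y+2\rho)\right)$$

are covers. For $f_1$ this is immediate. For $f_2$, the Cauchy–Schwarz inequality gives

$$\sum_i3\varepsilon_{y_i}(\varepsilon_{y_i}+2\rho)\ge(1-\rho)^2+6\rho(1-\rho)\ge1 .$$

Since $\varepsilon_y\ge\rho+(1-4\rho)f_1(y)$, Lemma 5 gives

$$b\ge b_0:=(1-4\rho)\beta_0+4\rho\cdot\frac q4,\qquad \beta_0=\begin{cases}\frac13-p,&p\le\frac16,\\[2pt] \frac{3q}{16},&p>\frac16.\end{cases}$$

Let $D(b,\rho)$ be the expression for $\Delta_x$ with $\min(b^2,N)$ replaced by $b^2$. For fixed $p$ it is convex in $(b,\rho)$, so

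$$D(b_0,\rho)\le\max\left\{D(\beta_0,0),\ D\left(\tfrac q4,\tfrac14\right)\right\}. \tag{7}$$

Direct substitution gives $D(\frac q4,\frac14)=7pq+\frac9{32}q^2-\frac{39}{32}$.

**Step 2: light points.** Let $p\le\frac16$. As a function of $b$, the expression $\Delta_x$ is convex on $[0,\sqrt N]$ and decreasing afterwards. Hence

$$\Delta_x\le\max\{D(b_0,\rho),\ D(\sqrt N,\rho)\}.$$

By (7), it suffices to check that three quantities are negative.

- $D(\frac13-p,0)=\frac{16}3p+\frac32(\frac13-p)^2+\frac3{16}N-1$ is convex in $p$. It equals $\frac16+\frac3{32}-1<0$ at $p=0$, and $\frac89+\frac1{24}+\frac7{192}-1<0$ at $p=\frac16$.
- $D(\frac q4,\frac14)$ is increasing in $p$ on $[0,\frac16]$. At $p=\frac16$ it equals $\frac{35}{36}+\frac{25}{128}-\frac{39}{32}<0$.
- We have $q-\sqrt N=\frac1{2(q+\sqrt N)}<\frac25$, $N\le\frac12-\frac{11}6p$ and $4pq\le\frac59$. Therefore
$$D(\sqrt N,\rho)\le\left(\tfrac{16}5-\tfrac{99}{32}\right)p+\tfrac{27}{32}+\tfrac1{72}-1<0 .$$

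Thus $\Delta_x<0$.

**Step 3: the loss at a heavy point.** Let $p>\frac16$. Then $3\sqrt N<\frac{\sqrt7}2<\frac43<8p$, so $\Delta_x$ is decreasing in $b$. Hence $\Delta_x\le D(b_0,\rho)$.

The two values in (7) are

$$\tfrac{13}2pq+\tfrac{123}{512}q^2-\tfrac{35}{32}\qquad\text{and}\qquad\tfrac{13}2pq+\tfrac14q^2+\left(\tfrac12pq+\tfrac1{32}q^2-\tfrac{39}{32}\right).$$

Since $pq\le0.21$ and $q^2\le\frac{25}{36}$, both are at most $\frac{13}2pq+\frac14q^2-1.09$. That is,

$$\Delta_x\le6p-\tfrac{25}4p^2-\tfrac{21}{25}. \tag{8}$$

**Step 4: the gain from a heavy point.** Let $y_1,y_2,y_3\in V_x$ be pairwise linked. They are distinct and form a long triple. Label them as in Lemma 3, and write

$$\varepsilon_i=\varepsilon_{y_i},\qquad S=\varepsilon_1+\varepsilon_2+\varepsilon_3,\qquad e=\min_i\varepsilon_i-\rho\ge0 .$$

Applying (1) to $(x,y_j,y_k)$ gives

$$v_i>\varepsilon_j+\varepsilon_k+\rho>\sigma_i+3\rho .$$

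Consequently,

$$v_1v_2-\sigma_1\sigma_2\ge v_1v_2-(v_1-3\rho)(v_2-3\rho)=3\rho(v_1+v_2-3\rho)\ge3\rho(S+e).$$

Also $u_3\ge\max_iv_i\ge S-e$. So Lemma 3 gives $\Lambda\ge12\rho(S^2-e^2)$. Moreover,

$$S^2\ge\sum_i\varepsilon_i^2+2(\rho+e)S\ge\sum_i\varepsilon_i(\varepsilon_i+2\rho)+e^2 .$$

Hence $\Lambda\ge4\rho\sum_if_2(y_i)$. Integrate over all pairwise linked triples, and use $\Lambda\ge0$ on the other triples with distinct entries. By Lemma 5,

$$G\ge12\rho\,T(f_2)\ge\tfrac3{50}\,\rho\,(12p-1)^2 .$$

Combining this with (8),

$$G-3p\rho\Delta_x\ge\tfrac3{50}\rho\left(\tfrac{625}2p^3-156p^2+18p+1\right)=\tfrac3{50}\rho\left(\tfrac{625}2p\left(p-\tfrac14\right)^2+\tfrac14p^2+1-\tfrac{49}{32}p\right).$$

The right side is nonnegative because $p<\frac3{10}$. ∎

### A.7 Proof of Proposition 1

If the proposition fails, take $\mu$ from Lemma 1. By Lemma 1(4), at most one point has mass greater than $\frac16$. Lemma 6 and $G\ge0$ then give $3\sum_xp_x\rho_x\Delta_x\le G$, contradicting Lemma 4. ∎

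### A.8 Proof of Proposition 2

Let $e_0\in\mathbb R^n$ be a unit vector. Let $e_1,\dots,e_n$ be unit vectors orthogonal to $e_0$ that form a regular simplex, so that $\langle e_i,e_j\rangle=-1/(n-1)$ for distinct $i,j\ge1$. For small $\eta>0$, put $\theta_i=\eta^{\,n+1-i}$ and

$$x_i=(-1)^i\cos\theta_i\,e_0+\sin\theta_i\,e_i .$$

Let $i<j<k$ with $i+j$ odd, and put $s=x_i+x_j$. As $\eta\to0$, both $\|s\|^2$ and $\langle s,e_0\rangle$ are $O(\theta_j^2)$. Therefore

$$\|s+x_k\|^2-1=O(\theta_j^2)-\frac{2\sin\theta_k\,(\sin\theta_i+\sin\theta_j)}{n-1}.$$

This is negative for small $\eta$, because $\theta_j/\theta_k\le\eta$. The number of such triples is

$$\sum_j\lfloor j/2\rfloor(n-j)\ge\frac12\sum_j(j-1)(n-j)=\frac12\binom n3 .\qquad ∎$$

### A.9 Proof of Proposition 3

For part 1, we may assume $\mathbb P(\|X\|\ge r)>0$. Conditional on all three vectors having norm at least $r$, they remain iid. Apply Proposition 1 to the conditioned vectors divided by $r$.

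For part 2, the lower bound is Proposition 1. For the upper bound, take the uniform distribution on the $d$ vectors from Proposition 2. It gives short triples probability at least

$$\frac{3}{d^3}\binom d3\ge\frac12-\frac3{2d}.$$

For part 3, suppose $n$ vectors contain $m$ short triples. Drawing indices uniformly at random, Proposition 1 gives $6m/n^3\le\frac12$. The lower bound is Proposition 2. ∎
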